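\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floorenv}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceilenv}[1]{\left\lceil #1 \right\rceil}

\begin{document}

\title{\textbf{A Short Proof for the Infinity-Norm Covering Radius\\
of the Cyclic Group}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof that the cyclic shifts of the identity
  permutation of length $n$ have covering radius
  $n-\lfloor(\sqrt{4n+1}+1)/2\rfloor$ in the $\ell_\infty$-metric. The
  problem is restated as ordering the rows of the addition table of
  $\Z_n$ so that two opposite triangular corners contain every residue.
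  This can be done exactly when one corner has more than $n/2$ cells.
  The same table gives the largest covering radius of a relabeled
  cyclic group.
\end{abstract}


\section{Introduction}

\IEEEPARstart{P}{ermutations} have served as codewords since the 1960s
\cite{Sle65}. A basic parameter of a code $C\subseteq S_n$ is its
\emph{covering radius}, the largest distance from a permutation to its
nearest codeword. For the Hamming distance it was studied in
\cite{CamWan05}. The $\ell_\infty$-metric gained attention through rank
modulation for flash memories \cite{JiaMatSchBru09}, and bounds and
constructions for covering codes in this metric were given in
\cite{WanMazWor15,FarSchBru16}.

Karni and Schwartz \cite{KarSch18} showed that the group $G_n$ generated
by the cycle $(1,2,\dots,n)$ has covering radius
\[ r(G_n)=n-\floorenv{\frac{\sqrt{4n+1}+1}{2}},\]
and built longer covering codes from it. Their proof describes, by cyclic
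intervals, the codewords that are far from a permutation in a given
position, and then has three stages. A union bound gives an upper bound.
A permutation defined by two families of binomial coefficients gives a
lower bound, after a case analysis for collisions and an estimate for the
point at which one family is cut off. Finally, the two bounds differ when
$n=t(t+1)$, and a separate argument settles these lengths. Wei and Zhang
\cite{WeiZha19} carried the method over to products of two cyclic groups,
and improved the lower bound for the dihedral group.

The question appears to be older. Erd\H{o}s, Linial, and Moran
\cite{ErdLinMor87} asked how much the diameter of a permutation can be
reduced by rotating it. With the diameter defined as
$\max_i\abs{f(i)-i}$, the worst case is $r(G_n)$. As we recall it, their
answer is the same formula, written as $n-\min\{k: k^2+k-1\geq n\}$. We
could consult only the abstract of that paper, so we have not compared
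our argument with theirs.

The contribution of this note is a simpler proof of the formula, which
relies on no outside result. All the distances from a permutation to
$G_n$ are read from two corners of a single table. For the lower bound we
write $0,1,2,\dots$ in one corner and the negatives in the opposite one.
By this symmetry only one sequence has to be handled, collisions are
excluded by a single congruence, and the requirement that the sequence
reach $n/2$ is already the exact threshold. The upper bound is sharp from
the outset, so no lengths are left over.

Several ingredients are inherited. Counting the corner cells is the union
bound of \cite{KarSch18}, and the obstruction in Lemma~\ref{lem:upper} is
the one used there for $n=t(t+1)$. Laying runs of codewords end to end is
also from \cite{KarSch18}, and the partial sums \eqref{eq:p} occur in a
one-sided construction in \cite{WeiZha19}. What we add to these two works
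is the table, its symmetric filling, and an upper-bound argument that
needs no analysis of equality.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:cover}
contains the entire proof. In Section~\ref{sec:relabel} we use the same
table to reprove the theorem of \cite{KarSch18} on relabeling.
Section~\ref{sec:disc} closes with some remarks.


\section{Notation and Definitions}
\label{sec:prelim}

We write $[n]\eqdef\{1,\dots,n\}$, and $S_n$ for the group of bijections
of $[n]$, composed from right to left. For $f,f'\in S_n$ and a non-empty
code $C\subseteq S_n$,
\[ d(f,f')\eqdef\max_{i\in[n]}\abs{f(i)-f'(i)},\qquad
   d(f,C)\eqdef\min_{f'\in C}d(f,f'),\qquad
   r(C)\eqdef\max_{f\in S_n}d(f,C).\]
Let $g$ be the cycle $(1,2,\dots,n)$, so that $g^s(i)\equiv i+s\pmod n$.
Our code is $G_n\eqdef\{g^s : s\in\Z_n\}$.

\begin{definition}
  The \emph{table} of $f\in S_n$ is the $n\times n$ array with entry
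  \[ L_f(x,y)\eqdef y-f^{-1}(x)\in\Z_n \]
  in row $x\in[n]$ (counted from the top) and column $y\in[n]$. For
  $k\in[n]$, its \emph{upper corner} of side $k$ consists of the cells
  with $y-x\geq n-k$, and its \emph{lower corner} of the cells with
  $x-y\geq n-k$. The sets of residues appearing in them are denoted by
  $U$ and $V$, respectively.
\end{definition}

The rows of $L_f$ are the $n$ sequences
\[ R_c\eqdef(c,\,c+1,\,\dots,\,c-1),\qquad c\in\Z_n,\]
each appearing once, and every ordering of them arises from some $f$.
For $j\in[k]$, the upper corner contains the last $k+1-j$ cells of row
$j$, and the lower corner contains the first $k+1-j$ cells of row
$n+1-j$. Each corner thus has $k(k+1)/2$ cells (see
Table~\ref{tab:eleven}).


\section{The Covering Radius of the Cyclic Group}
\label{sec:cover}

We begin by translating distances into the language of the table.

\begin{lemma}
  \label{lem:table}
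  For all $f\in S_n$ and $k\in[n]$, we have $d(f,G_n)\geq n-k$ if and
  only if $U\cup V=\Z_n$.
\end{lemma}
\begin{IEEEproof}
  The cells of $L_f$ that hold $s$ are $(f(i),g^s(i))$, $i\in[n]$. One of
  them lies in a corner exactly when $d(f,g^s)\geq n-k$.
\end{IEEEproof}

Corners with at most $n/2$ cells each always miss a residue.

\begin{lemma}
  \label{lem:upper}
  If $k\in[n]$ and $k(k+1)\leq n$, then $r(G_n)<n-k$.
\end{lemma}
\begin{IEEEproof}
  By Lemma~\ref{lem:table} we must show that $U\cup V\neq\Z_n$ in every
  table. We have $1\leq\abs{U},\abs{V}\leq n/2$, so there is an $s\in U$
  with $s+1\notin U$. Since the entries increase by $1$ along a row, $s$
  must be the last entry of one of the top $k$ rows. That row begins with
  $s+1$, and hence, as $2k\leq n$, none of the bottom $k$ rows does. If
  $s+1\notin V$, we are done. Otherwise, $s+1$ appears in the lower corner
  with $s$ to its left. Then $s\in U\cap V$, and
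  $\abs{U\cup V}\leq n-1$.
\end{IEEEproof}

Larger corners suffice, because there is room to write
$0,1,\dots,\floorenv{n/2}$ in one of them and the negatives in the other.

\begin{lemma}
  \label{lem:lower}
  If $n\geq 2$, $k\in[n]$, and $k(k+1)>n$, then $r(G_n)\geq n-k$.
\end{lemma}
\begin{IEEEproof}
  Let $p_1<p_2<\dots<p_{k+1}$ be the partial sums of the row lengths of a
  corner,
  \begin{equation}
    \label{eq:p}
    p_1\eqdef 0,\qquad p_{j+1}\eqdef p_j+(k+1-j).
  \end{equation}
  None of them equals $1$, as $p_2=k\geq 2$. Since
  $p_{k+1}=k(k+1)/2>n/2$, there is an $m\in[k]$ with
  $p_m\leq n/2<p_{m+1}$. For each $j\in[m]$,
  \[ \text{put $R_{p_j}$ in row $n+1-j$,\qquad and put $R_{1-p_j}$ in row $j$.}\]
  These $2m$ sequences are distinct: $p_1,\dots,p_m$ are distinct modulo
  $n$, and $p_i\equiv 1-p_j\pmod n$ is impossible for $i,j\in[m]$, because
  $p_i+p_j$ lies between $0$ and $n$ and is not $1$. In particular
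  $2m\leq n$, so no row is assigned twice, and the unused sequences
  complete the table in any order.

  Row $n+1-j$ contributes $p_j,\dots,p_{j+1}-1$ to $V$. Row $j$ ends with
  $-p_j$, so it contributes the negatives of these residues to $U$. Thus
  $U\cup V$ contains $0,\pm1,\dots,\pm\floorenv{n/2}$, which is all of
  $\Z_n$, and Lemma~\ref{lem:table} applies.
\end{IEEEproof}

\begin{example}
  For $n=11$ and $k=3$ we get $m=3$ and $(p_1,p_2,p_3)=(0,3,5)$.
  Table~\ref{tab:eleven} shows the six prescribed rows. They come from
  any permutation of the form $f=[11,*,2,*,3,*,9,*,10,*,1]$, and every
  such $f$ has $d(f,G_{11})\geq 8$.
\end{example}

\begin{table}[!ht]
  \caption{The table of Lemma~\ref{lem:lower} for $n=11$ and $k=3$, with
    the corners in bold.}
  \label{tab:eleven}
  \[
  \begin{array}{c|rrrrrrrrrrr}
    x\backslash y & 1&2&3&4&5&6&7&8&9&10&11\\ \hline
    1 & 1&2&3&4&5&-5&-4&-3&\mathbf{-2}&\mathbf{-1}&\mathbf{0}\\
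    2 & -2&-1&0&1&2&3&4&5&-5&\mathbf{-4}&\mathbf{-3}\\
    3 & -4&-3&-2&-1&0&1&2&3&4&5&\mathbf{-5}\\
    \vdots & &&&&&\vdots&&&&&\\
    9 & \mathbf{5}&-5&-4&-3&-2&-1&0&1&2&3&4\\
    10 & \mathbf{3}&\mathbf{4}&5&-5&-4&-3&-2&-1&0&1&2\\
    11 & \mathbf{0}&\mathbf{1}&\mathbf{2}&3&4&5&-5&-4&-3&-2&-1
  \end{array}
  \]
\end{table}

The hypotheses of the last two lemmas are complementary, so together they
determine the radius.

\begin{theorem}
  \label{th:main}
  For every positive integer $n$,
  \[ r(G_n)=n-\floorenv{\frac{\sqrt{4n+1}+1}{2}}.\]
\end{theorem}
\begin{IEEEproof}
  Both sides vanish for $n=1$. For $n\geq2$, let $a$ denote the floor in
  the statement. Then $(2a-1)^2\leq 4n+1<(2a+1)^2$, that is,
  $(a-1)a\leq n<a(a+1)$, and so $2\leq a\leq n$. Apply
  Lemma~\ref{lem:upper} with $k=a-1$ and Lemma~\ref{lem:lower} with $k=a$.
\end{IEEEproof}


\section{Relabeled Cyclic Groups}
\label{sec:relabel}

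A \emph{relabeling} \cite{TamSch12} of $G_n$ is a conjugate
$G_n^h\eqdef hG_nh^{-1}$, with $h\in S_n$. It amounts to permuting the
columns of the table. Indeed, in the array with entries
$L_{fh}(x,h^{-1}(y))$, the cells that hold $s$ are $(f(i),hg^sh^{-1}(i))$,
$i\in[n]$. Lemma~\ref{lem:table} therefore holds for $G_n^h$ with this
array in place of $L_f$, and the order of the rows is still arbitrary. The
following theorem, and the choice $h=(1,2)$ in its proof, are from
\cite{KarSch18}.

\begin{theorem}
  For every integer $n\geq 3$,
  \[ \max_{h\in S_n} r(G_n^h)=n-\ceilenv{\frac{\sqrt{4n+1}-1}{2}}.\]
\end{theorem}
\begin{IEEEproof}
  Let $k$ denote the ceiling in the statement, so $(k-1)k<n\leq k(k+1)$
  and $2\leq k\leq n$. The two corners of side $k-1$ have fewer than $n$
  cells in total, hence $r(G_n^h)\leq n-k$ for all $h$. If $n<k(k+1)$,
  then $G_n$ itself attains this bound by Lemma~\ref{lem:lower}.

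  If $n=k(k+1)$, take $h=(1,2)$, which swaps the first two columns. With
  $p_j$ as in \eqref{eq:p}, we have $p_k=n/2-1$ and $p_{k+1}=n/2$. Before
  the swap, put $R_{-1-p_j}$ in row $j$ for $j\in[k]$, put $R_{p_j}$ in
  row $n+1-j$ for $j\in[k-1]$, and put $R_{-2}$ in row $n+1-k$. As no
  $p_j$ equals $1$, the subscripts are distinct integers between $-n/2$
  and $n/2-1$, so this extends to a table.

  The upper corner of side $k$ holds $-2,-3,\dots,-n/2-1$, and it does not
  meet the swapped columns. Each of the bottom $k-1$ rows has both swapped
  cells in the lower corner, so these rows still contribute
  $0,1,\dots,n/2-2$. The one corner cell of row $n+1-k$ holds $-1$ after
  the swap. These are $n$ consecutive residues, and hence
  $r(G_n^h)\geq n-k$.
\end{IEEEproof}


\section{Discussion}
\label{sec:disc}

The proof shows where the square root in Theorem~\ref{th:main} comes from:
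$n-r(G_n)$ is the side of the smallest triangle with more than $n/2$
cells. The linear-time covering algorithm of \cite{KarSch18} can also be
read from the table. The two corners of side $n-r(G_n)-1$ have at most $n$
cells in total, and any residue $s$ missing from them gives a codeword
with $d(f,g^s)\leq r(G_n)$.

We have not treated the smallest covering radius of a relabeling of $G_n$,
a question raised in \cite{KarSch18}. In the present terms it asks which
order of the columns forces the largest corners, when the rows may then be
ordered freely.

\begin{thebibliography}{9}

\bibitem{CamWan05}
P.~J. Cameron and I.~M. Wanless, ``Covering radius for sets of
permutations,'' \emph{Discrete Math.}, vol.~293, pp.~91--109, 2005.

\bibitem{ErdLinMor87}
P.~Erd\H{o}s, N.~Linial, and S.~Moran, ``Extremal problems on permutations
under cyclic equivalence,'' \emph{Discrete Math.}, vol.~64, no.~1,
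pp.~1--11, 1987.

\bibitem{FarSchBru16}
F.~Farnoud, M.~Schwartz, and J.~Bruck, ``Bounds for permutation
rate-distortion,'' \emph{IEEE Trans. Inform. Theory}, vol.~62, no.~2,
pp.~703--712, 2016.

\bibitem{JiaMatSchBru09}
A.~Jiang, R.~Mateescu, M.~Schwartz, and J.~Bruck, ``Rank modulation for
flash memories,'' \emph{IEEE Trans. Inform. Theory}, vol.~55, no.~6,
pp.~2659--2673, 2009.

\bibitem{KarSch18}
R.~Karni and M.~Schwartz, ``Infinity-norm permutation covering codes from
cyclic groups,'' \emph{IEEE Trans. Inform. Theory}, vol.~64, no.~7,
pp.~5219--5230, 2018. Our comparisons are with the preprint
arXiv:1703.00500.

\bibitem{Sle65}
D.~Slepian, ``Permutation modulation,'' \emph{Proc. IEEE}, vol.~53, no.~3,
pp.~228--236, 1965.

\bibitem{TamSch12}
I.~Tamo and M.~Schwartz, ``On the labeling problem of permutation group
codes under the infinity metric,'' \emph{IEEE Trans. Inform. Theory},
vol.~58, no.~10, pp.~6595--6604, 2012.

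\bibitem{WanMazWor15}
D.~Wang, A.~Mazumdar, and G.~W. Wornell, ``Compression in the space of
permutations,'' \emph{IEEE Trans. Inform. Theory}, vol.~61, no.~12,
pp.~6417--6431, 2015.

\bibitem{WeiZha19}
X.~Wei and X.~Zhang, ``Covering radius of permutation groups with
infinity-norm,'' arXiv:1905.08098, 2019.

\end{thebibliography}

\end{document}
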